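# Correlation functions for the $N^*(1535)$ and the inverse problem with an unknown source

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fit to synthetic $\eta p$, $K^+\Lambda$, $K^+\Sigma^0$ and $K^0\Sigma^+$ correlation functions recovers the scattering parameters and the $N^*(1535)$ pole, provided that the forms of the potential and of the source are prescribed. We solve this inverse problem with neither prescribed, assuming $S$-wave scattering, analyticity in the threshold region and explicit nondegeneracy conditions. Two correlation functions determine the whole $4\times4$ $S$ matrix up to one phase function per channel, and all four cannot do better. In the chiral unitary approach, with any rational kernel and with or without the $\pi N$ channels, the $K^+\Lambda$ correlation function alone determines the kernel and the cutoffs, and hence all scattering lengths, effective ranges, poles and couplings. For a local source it also determines the source profile. We verify the conditions for the leading-order chiral amplitude at all but isolated source radii, and prove a power-law stability bound for the pole position.

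## I. INTRODUCTION

Whether the $N^*(1535)$ is mainly a three-quark state or a meson-baryon composite is an old question. In the chiral unitary approach it arises from the coupled $K\Sigma$, $K\Lambda$, $\eta N$ and $\pi N$ channels [1]. Most of these pairs cannot be scattered in the laboratory, but their momentum correlations can be measured.

Molina, Xiao, Liang and Oset [2], following Refs. [3], fitted nine parameters to four synthetic correlation functions. They recovered the threshold parameters and the couplings, and the mass of the state within 6 MeV. The fit assumed an isospin-symmetric Weinberg-Tomozawa kernel, a sharp cutoff, no $\pi N$ channels, and a common Gaussian source with unit weights. Of the four functions, only that of $K^+\Lambda$ had been measured [4].

These assumptions have since been examined. Liu and Xie [5] found that the $\pi N$ channels change the $K^+\Lambda$ correlation appreciably. Epelbaum *et al.* [6] showed that the source depends on the off-shell representation of the interaction, and argued that femtoscopy loses its predictive power if a universal source is given up (see also Ref. [7]). Molina and Oset [8] estimated this effect at 2–3% in the present system by varying the cutoff. In the opposite direction, a source can be reconstructed when the interaction is known [9]. We know of no earlier characterization of what the data determine when both are unknown.

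Our purpose is to give that characterization. The source does not have the threshold branch points of the amplitude, so the two can be separated by comparing Riemann sheets. We rely on the known sheet structure of the Jost matrix [10,11]. The use of threshold cusps and analyticity to bypass a production mechanism is also well established [12]. The new steps are the elimination of the unknown non-$S$-wave background, the reconstruction of the full $S$ matrix with its exact ambiguity, and the uniqueness of the chiral kernel from one correlation function. We obtain uniqueness and stability theorems, and perform no fit.

## II. FORMALISM

### A. The coupled-channel amplitudes

We label $\eta p$, $K^+\Lambda$, $K^+\Sigma^0$, $K^0\Sigma^+$ by $1,2,3,4$, so that the thresholds satisfy $E_1<E_2<E_3<E_4$. This order differs from that of Ref. [2]. We write $E=\sqrt s$ and $k_j$ for the channel momenta. In the chiral unitary approach

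$$T=V(1-GV)^{-1},\qquad G_j=\tilde G_j(0),\tag{1}$$

$$\tilde G_j(r)=\int_{q<q_j^{\max}}\frac{d^3q}{(2\pi)^3}\,\frac{\omega_j+\epsilon_j}{2\omega_j\epsilon_j}\,\frac{2M_j\,j_0(qr)}{s-(\omega_j+\epsilon_j)^2+i0},$$

where $\omega_j(q)$ and $\epsilon_j(q)$ are the meson and baryon energies and $M_j$ is the baryon mass. For an open channel ${\rm Im}\,G_j=-\gamma_jk_j$, with $\gamma_j=M_j/(4\pi E)$. We use

$$f=-\gamma^{1/2}T\gamma^{1/2},\qquad S=1+2ik^{1/2}fk^{1/2},\qquad S_j\equiv S_{jj},\qquad a_j=-f_{jj}(E_j).$$

The *reference model* is that of Ref. [2]. It has $q_j^{\max}=630$ MeV and $V_{ij}=-c_{ij}v_{ij}$, where $v_{ij}=(k_i^0+k_j^0)/(4f_\pi^2)$, $f_\pi=93$ MeV, and $k_j^0$ is the on-shell meson energy. The nonzero entries of the symmetric matrix $c$ are

$$c_{12}=-\tfrac32,\quad c_{13}=-\tfrac{\sqrt3}{2},\quad c_{14}=-\sqrt{\tfrac32},\quad c_{34}=\sqrt2,\quad c_{44}=1.\tag{2}$$

We shall allow much more general amplitudes. Let $\Omega$ be an open rectangle in the $E$ plane, symmetric about the real axis, that contains the four thresholds and the resonance. In $\Omega$ each $k_j^2$ is holomorphic and bounded, with a simple zero at $E_j$ and no other. The four momenta define a connected 16-sheeted surface $\mathcal R$ over $\Omega$. We denote by $\tau_j$ the substitution $k_j\to-k_j$, acting on points and on functions.

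An *amplitude* is a symmetric matrix of the form

$$f=NF^{-1},\qquad F=P(E)-ikN(E),\qquad D=\det F\not\equiv0,\tag{3}$$

with $k={\rm diag}(k_j)$ and $P,N$ meromorphic in $\Omega$. This is the structure of the Jost matrix for short-range forces [11], and it covers every meromorphic $K$ matrix. As in Ref. [2], left-hand cuts inside $\Omega$ are neglected. Equation (1) is the case $F=\gamma^{-1/2}(1-GV)$, $N=-\gamma^{1/2}V$, because $G_j+i\gamma_jk_j$ is regular at threshold.

We call the amplitude *real* if $P$ and $N$ are $4\times4$ and real on the real axis. The four channels then saturate unitarity. Distant channels such as $\pi N$ are included by enlarging the matrices, with zeros in $k$ and with their phase space absorbed in a complex $P$.

Let $e_j$ be the unit vectors and $x_j=F^{-1}e_j$. From $\tau_mF=(1+2ik_me_me_m^Tf)F$ we obtain the Le Couteur-Newton relations [10] in the form

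$$\tau_mD=S_mD,\qquad \tau_mx_m=\frac{x_m}{S_m},\qquad \tau_mf_{ij}=f_{ij}-\frac{2ik_mf_{im}f_{mj}}{S_m}.\tag{4}$$

In particular $\tau_mS_m=1/S_m$, and for $i\neq j$

$$\frac{\tau_jS_i}{S_i}=\frac{\tau_iS_j}{S_j}=1+\frac{4k_ik_jf_{ij}^2}{S_iS_j}.\tag{5}$$

### B. Correlation functions

The coupled-channel Koonin-Pratt formula [13] is

$$C_i=b_i+\sum_j\int d^3r\,\varrho_j(r)|\psi_{ji}(r)|^2,\qquad b_i=1-\int d^3r\,\varrho_i(r)j_0^2(k_ir),\tag{6}$$

with $\psi_{ji}=\delta_{ji}j_0(k_ir)+\tilde G_j(r)T_{ji}$. The sources $\varrho_j$ include the production weights, and $\varrho_i$ is normalized. The background $b_i$ comes from the free waves with $\ell\geq1$ and vanishes at $E_i$.

In matrix form $\psi=\Phi(1-GV)^{-1}$, where $\Phi=j_0+(\tilde G-j_0G)V$ and $j_0={\rm diag}\,j_0(k_jr)$. The on-shell singularity of the integrand cancels in $\tilde G-j_0G$, so $\Phi$ has no threshold branch points. Hence

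$$C_i=b_i(E)+x_i^\dagger W_i(E)\,x_i,\qquad b_i(E_i)=0,\tag{7}$$

with $W_i=\gamma_i^{-1}\int d^3r\,\Phi^\dagger\varrho\,\Phi$.

**Our only assumption on the source is Eq. (7), with $b_i$ and $W_i$ unknown meromorphic functions in $\Omega$.** The source may be nonlocal, mix channels, depend on energy and differ from pair to pair. The transformations of Ref. [6] change $\Phi$ but not $F$, so they are absorbed in $W_i$. By a *model* we mean an amplitude together with such $W_i$ and $b_i$.

To continue Eq. (7) analytically, define

$$h^\sharp(E,k)=\overline{h(\bar E,-\bar k)},\qquad \sigma_m=\tau_1\cdots\tau_m .$$

If $h$ is meromorphic on $\mathcal R$, so is $h^\sharp$. At a physical energy with exactly $m$ open channels, the first $m$ momenta are real and the others imaginary, so $\bar h=\sigma_mh^\sharp$. There $C_i$ equals the meromorphic function

$$C_i^{(m)}=b_i+(\sigma_mx_i^\sharp)^TW_i\,x_i .$$

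By the identity theorem, data on any interval of such energies determine $C_i^{(m)}$ on all of $\mathcal R$. Since $\tau_i$ leaves $b_i$ and $W_i$ unchanged, Eq. (4) gives

$$C_i^{(m)}-b_i=H_i^{(m)}\big(\tau_iC_i^{(m)}-b_i\big),\qquad H_i^{(m)}=S_i\,\sigma_mS_i^\sharp .\tag{8}$$

The matrix $W_i$ has dropped out. At the physical energies with $m$ open channels, $H_i^{(m)}=|S_i|^2$.

### C. Inverse problem

It remains to eliminate the unknown function $b_i$. Take $i=2$ or $i=3$. By *the data* for $C_i$ we mean its values on one interval inside $(E_i,E_{i+1})$ and one interval above $E_4$, both in $\Omega$. For $K^+\Lambda$ these lie on either side of the $K\Sigma$ thresholds. Put

$$A=C_i^{(i)},\qquad B=C_i^{(4)},\qquad \tau=\sigma_i\sigma_4,$$

so that $\tau=\tau_3\tau_4$ for $K^+\Lambda$ and $\tau=\tau_4$ for $K^+\Sigma^0$.

The products $H_i^{(i)}\,\tau H_i^{(i)}$ and $H_i^{(4)}\,\tau H_i^{(4)}$ are equal, since both are $S_i\,(\tau S_i)(\sigma_iS_i^\sharp)(\sigma_4S_i^\sharp)$. By Eq. (8), $y=b_i$ is therefore a root of

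$$p(y)=\frac{\Pi(y)-\tau_i\Pi(y)}{2k_i},\qquad \Pi(y)=(A-y)(\tau A-y)(\tau_iB-y)(\tau_i\tau B-y).\tag{9}$$

The $y^4$ terms cancel. Thus $p$ is at most cubic, and its coefficients depend only on the data.

To select the root, let $O$ be the physical threshold point of channel $i$, where $k_i$ is a local coordinate. For $h=A,\tau A,B,\tau B$, expand $h=h_0+h_1k_i+\cdots$ at $O$. We call $C_i$ *nondegenerate* if the four $h_0$ are finite and nonzero and

$$\Theta_i=\frac{A_1}{A_0^2}+\frac{(\tau A)_1}{(\tau A)_0^2}-\frac{B_1}{B_0^2}-\frac{(\tau B)_1}{(\tau B)_0^2}\neq0.\tag{10}$$

This is a property of the data. It places no further restriction on the models that may fit them.

**Result 1.** *The data for one nondegenerate $C_i$ determine $b_i$, $H_i^{(i)}$, $H_i^{(4)}$ and $\tau S_i/S_i$. The amplitude need not be real.*

Indeed, at $O$ we have

$$p(y)=\prod_h(h_0-y)\sum_h\frac{\pm h_1}{h_0-y},$$

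with the signs of Eq. (10). It vanishes at $y=b_i(E_i)=0$, where its $y$ derivative is $\Theta_i\prod_hh_0\neq0$. By the implicit function theorem, Eq. (9) has exactly one analytic root that vanishes at $O$. In every model fitting the data, $b_i$ equals this root near $O$, and is then fixed everywhere. Equation (8) now gives

$$H_i^{(i)}=\frac{A-b_i}{\tau_iA-b_i},\qquad H_i^{(4)}=\frac{B-b_i}{\tau_iB-b_i},\qquad \frac{\tau S_i}{S_i}=\sigma_i\left(\frac{H_i^{(4)}}{H_i^{(i)}}\right)^{\!\sharp}.\tag{11}$$

This proves the result.

If the source is local, isotropic and exponentially decreasing, we also recover its profile. In that case $b_i$ in Eq. (6) is analytic for all real $k_i$, and

$$\frac{d^2}{dk_i^2}\big[k_i^2(1-b_i)\big]=8\pi\int_0^\infty dr\,r^2\varrho_i(r)\cos2k_ir .\tag{12}$$

A cosine transform gives $\varrho_i$ with no knowledge of the interaction. For a Gaussian $\varrho_i\propto e^{-r^2/4R^2}$, the radius follows from $b_i=2R^2k_i^2+\cdots$.

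### D. Determination of the $S$ matrix

From now on, primes denote a second model that fits the same data.

**Result 2.** *Consider a model with a real amplitude and nondegenerate $C_2$ and $C_3$. Suppose that no off-diagonal $f_{ij}$ vanishes identically and that $f_{12}f_{34}-f_{13}f_{24}\not\equiv0$.*

*(a) Every model with a real amplitude and the same $K^+\Lambda$ and $K^+\Sigma^0$ data has*

$$S'_{ij}=u_iS_{ij}u_j,\qquad i,j=1,\dots,4,\tag{13}$$

*where $u_j^2$ is a meromorphic function of $(E,k_j)$ alone, and $|u_j|=1$ when channel $j$ is open.*

*(b) Suppose also that neither amplitude has a pole at a threshold, or poles on two sheets at the same energy. Then*

$$u_j=\pm e^{-ik_j\alpha_j(E)},\tag{14}$$

*with $\alpha_j$ holomorphic in $\Omega$ and real on the real axis.*

*(c) Conversely, every choice of such $\alpha_j$ gives a model with the same four correlation functions.*

For (a), put $\varphi_j=S_j'/S_j$, so that $\tau_j\varphi_j=1/\varphi_j$. For $i\neq j$ put $\chi_{ij}=\tau_j\varphi_i/\varphi_i$. By Eq. (5), $\chi_{ij}=\chi_{ji}$. Real amplitudes have $S_j^\sharp=S_j$, so Result 1 gives $\varphi_i\,\sigma_i\varphi_i=1$ and $\tau\varphi_i=\varphi_i$ for $i=2,3$. Explicitly,

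$$\tau_1\varphi_2=\tau_3\tau_4\varphi_2=\varphi_2,\qquad \tau_1\tau_2\varphi_3=\tau_4\varphi_3=\varphi_3 .$$

Thus $\chi_{12}=\chi_{34}=1$ and $\chi_{13}=\chi_{23}=\chi_{24}$.

Now $\tau_4$ fixes $\chi_{23}=\tau_2\varphi_3/\varphi_3$ and inverts $\chi_{24}=\tau_4\varphi_2/\varphi_2$. Their common value is therefore a constant sign. Since $|\varphi_2|=1$ on $(E_2,E_3)$, the function $\varphi_2$ is finite and nonzero at the physical point $k_3=0$. This point is fixed by $\tau_3$, so $\tau_3\varphi_2=-\varphi_2$ is impossible. Hence $\chi_{ij}=1$ for every pair except possibly $\{1,4\}$. For these five pairs, Eq. (5) gives

$$r_{ij}^2=\varphi_i\varphi_j,\qquad r_{ij}\equiv f'_{ij}/f_{ij}.$$

Next we fix the signs. Let $(i,j,m)$ be any ordering of $\{1,2,3\}$ or of $\{2,3,4\}$. The functions

$$s_1=\frac{\tau_mr_{ij}}{r_{ij}},\qquad s_2=\frac{r_{im}r_{mj}}{\varphi_mr_{ij}}$$

square to one, so they are constant signs. Equation (4) for $f'$ becomes

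$$s_1(f_{ij}-t)=f_{ij}-s_2t,\qquad t=2ik_mf_{im}f_{mj}/S_m .$$

None of $f_{ij}$, $t$ and $f_{ij}-t=\tau_mf_{ij}$ vanishes identically, which forces $s_1=s_2=1$. Choose locally $u_2=\sqrt{\varphi_2}$, and set $u_j=r_{2j}/u_2$ for $j\neq2$. Then Eq. (13) holds for every entry except possibly $S_{14}$.

For that entry write $f'_{14}=u_1u_4\,y$. The ratio $r_{34}/r_{24}=r_{23}/\varphi_2=u_3/u_2$ is invariant under $\tau_1$. Evaluating $\tau_1(f'_{34}/f'_{24})$ with Eq. (4) therefore gives

$$\frac{f_{34}-\lambda f_{13}\,y}{f_{24}-\lambda f_{12}\,y}=\frac{f_{34}-\lambda f_{13}f_{14}}{f_{24}-\lambda f_{12}f_{14}},\qquad \lambda=\frac{2ik_1}{S_1}.$$

The left side is a Möbius function of $y$, invertible because $f_{12}f_{34}-f_{13}f_{24}\not\equiv0$. So $y=f_{14}$, and Eq. (5) gives $\chi_{14}=1$. Each $\varphi_j$ thus depends only on $(E,k_j)$. For an open channel $\bar\varphi_j=\tau_j\varphi_j=1/\varphi_j$. This proves (a).

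For (b), a pole of $\varphi_j$ would be repeated at four or more points above the same energy, because $\varphi_j$ is invariant under the other three flips. Each of these points requires a pole of $S_j'$ or a zero of $S_j$, and a zero of $S_j$ is a pole of $\tau_jS_j$. By hypothesis at most two such points exist. So $\varphi_j$ has no poles, and by $\tau_j\varphi_j=1/\varphi_j$ it has no zeros. The surface of $(E,k_j)$ is simply connected, and $\varphi_j=1$ at $k_j=0$. Hence $\ln\varphi_j$ is holomorphic and odd in $k_j$, which is Eq. (14).

For (c), let $\alpha={\rm diag}(\alpha_j)$ and set

$$P'=\cos(k\alpha)P+k\sin(k\alpha)N,\qquad N'=\cos(k\alpha)N-\frac{\sin(k\alpha)}{k}P .$$

These matrices are real and even in all the momenta. They give $F'=e^{ik\alpha}F$ and $S'=e^{-ik\alpha}Se^{-ik\alpha}$. Then $x_i'=e^{-ik_i\alpha_i}x_i$, and Eq. (7) is unchanged with the same $W_i$ and $b_i$. This completes the proof.

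In a potential model, a constant $\alpha_j>0$ moves the $S$-wave interaction and source of channel $j$ outward by $\alpha_j$, leaving a hard core behind. The ambiguity is therefore realized by ordinary quantum-mechanical systems with a nonlocal source.

### E. Determination of $a$, $r_0$ and the couplings

The phases $\alpha_j$ require extra input. We now show that the loop functions of Eq. (1) supply it, and that one correlation function is then enough.

Fix the list of channels, with or without $\pi N$, and their physical masses. Let $V(E)$ be any real symmetric matrix of rational functions. This allows polynomial contact terms of any degree, bare poles and isospin breaking. Each channel may have its own cutoff, with the endpoint energy $\omega_j(q_j^{\max})+\epsilon_j(q_j^{\max})$ lying above the real energies in $\Omega$. We call $V$ *connected* if any two channels are joined by a chain of nonzero entries.

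**Result 3.** *Let two models have amplitudes of this type and arbitrary sources obeying Eq. (7). Suppose that $V$ is connected and that the models have the same nondegenerate $K^+\Lambda$ data. Then their cutoffs coincide and $V'_{ij}=s_is_jV_{ij}$ with constant signs $s_j$.*

The signs are the phase conventions of the channel states.

We first show that the distinct functions among the $G_j$ and $G'_j$ are algebraically independent over the field of rational functions of $E$ and the momenta. Put $\delta_j=2i\gamma_jk_j$. Changing variables in Eq. (1) gives

$$G_j=\frac1\pi\int d\tilde s\,\frac{\gamma_j(\tilde s)k_j(\tilde s)}{s-\tilde s},$$

integrated from the threshold to the endpoint. Consider continuation along loops that start in the upper half plane.

- A loop around the threshold $E_j$ acts as $\tau_j$. It sends $G_j\to G_j+\delta_j$, $G'_j\to G'_j+\delta_j$ and $\delta_j\to-\delta_j$.
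- A suitably oriented loop $\mu$ around the endpoint of $G_j$ fixes the momenta. It adds the corresponding $\delta$ to each loop function with that endpoint and fixes the others.

The combination $\mu^{-1}\tau_j\mu\tau_j$ shifts $G_j$ by $-2\delta_j$ and fixes the momenta and every other distinct loop function. The same holds for each $G'_j$. A polynomial relation among the loop functions would thus hold on a full lattice of their values, so the polynomial must vanish. This proves the independence.

By Result 1, $\varphi_2=S_2'/S_2$ is invariant under $\tau_3\tau_4$. In this identity we may now replace $G_j,G_j'$ by independent variables $z_j,z_j'$, identifying $z_j'$ with $z_j$ exactly when the two cutoffs agree. Since $S_2=1-\delta_2T_{22}$, the flip acts as a translation $d$, by $\delta_3$ in $z_3,z_3'$ and by $\delta_4$ in $z_4,z_4'$. A rational function that is periodic along a line is constant along it. Therefore

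$$\partial_d\ln S_2=\partial_d\ln S_2' .\tag{15}$$

The matrix $T(z)=V(1-zV)^{-1}$ satisfies

$$\frac{\partial T_{ij}}{\partial z_l}=T_{il}T_{lj}.\tag{16}$$

No off-diagonal $T_{ij}(z)$ vanishes identically. To see this, expand in $z$ and take the monomial formed by the intermediate channels of a shortest chain from $i$ to $j$. Its coefficient is the product of the entries of $V$ along that chain. By Eq. (16), the diagonal entries do not vanish identically either. Moreover,

$$\partial_dT_{22}=\delta_3T_{23}^2+\delta_4T_{24}^2\not\equiv0,$$

because $k_3/k_4$ is not rational in $E$.

Write $T_{22}=1/(w-z_2)$, where $w$ is independent of $z_2$. Then $\partial_dw\not\equiv0$ and

$$\partial_d\ln S_2=\frac{\delta_2\,\partial_dw}{(w-z_2)(w-z_2-\delta_2)} .$$

Comparing the poles in $z_2$ on the two sides of Eq. (15) gives $z_2'=z_2$ and $\{w',w'-\delta_2\}=\{w,w-\delta_2\}$. So $w'=w$ and $T'_{22}(z')=T_{22}(z)$.

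By Eq. (16), $T_{22}$ depends on every $z_j$, so all the cutoffs agree. Differentiating with respect to $z_j$ gives $T'_{2j}=s_jT_{2j}$ with $s_j=\pm1$. Differentiating this with respect to $z_l$ gives $T'_{lj}=s_ls_jT_{lj}$. Setting $z=0$ proves Result 3.

## III. RESULTS

### A. The $N^*(1535)$ system

We now check the hypotheses for the reference model, with unit weights and a Gaussian source of radius $R$. Its kernel is connected, so no $T_{ij}(z)$ vanishes identically. Also, $T_{12}T_{34}-T_{13}T_{24}$ equals $V_{12}V_{34}\neq0$ at $z=0$. By algebraic independence, the conditions on $f$ in Result 2 hold.

**Result 4.** *In the reference model, $C_2$ and $C_3$ are nondegenerate for every $R>0$ outside a discrete set.*

We use the labels $+$ and $-$ for values at $O$ and $\tau O$. At both points $G_3$ and $G_4$ are real and negative. Indeed, flipping a closed channel with $k_j=i\kappa_j$ subtracts $2\gamma_j\kappa_j$ from its negative physical value.

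*The amplitudes are finite at both points.* Suppose $y=Gt$ with $t=Vy$. Since $t^\dagger y$ is real, $\sum_j|t_j|^2\,{\rm Im}\,G_j=0$, and so $t_1=0$. Equation (2) then gives $y_1=t_2=y_2=0$, together with

$$y_3=G_3V_{34}y_4,\qquad V_{13}y_3+V_{14}y_4=0 .$$

Since $G_3V_{34}$, $V_{13}$ and $V_{14}$ are positive, $y=0$. Hence $D\neq0$.

*At $\tau O$, channel $i$ couples both to $\eta p$ and to a flipped channel.* Put $t=T^-e_i=Vy$, where $y=e_i+Gt$.

For $i=2$, the physical masses give $\kappa_{3,4}>225$ MeV, $\gamma_{3,4}>0.058$ and $k^0_{3,4}>435$ MeV. Hence $|G_{3,4}^-|>26$ MeV and $v_{34},v_{44}>0.025\ {\rm MeV}^{-1}$. The $K\Sigma$ block of $1-GV$ thus has determinant

$$1-G_4V_{44}-G_3G_4V_{34}^2<1-0.65-2(0.65)^2<0 .$$

If $t_1$ vanished we would get $y=e_2$, and then $t_1=V_{12}\neq0$. So $t_1\neq0$. If $t_3=t_4=0$, then $y_3=y_4=0$ and $t_3=V_{13}G_1t_1\neq0$, again a contradiction.

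For $i=3$, $t_1=0$ would give $y_1=y_2=0$ and

$$V_{13}+G_4(V_{14}V_{34}-V_{13}V_{44})=0 .$$

Both terms are positive, because the two kaon energies differ by less than 1% and so $2v_{14}v_{34}>v_{13}v_{44}$. Thus $t_1\neq0$. If $t_4=0$, then $y_4=0$, and the equations $V_{14}y_1+V_{34}y_3=0$ and $y_3=1+G_3V_{13}y_1$ make $t_3=V_{13}y_1$ real. This contradicts ${\rm Im}\,t_i=\sum_j|t_j|^2\,{\rm Im}\,G_j<0$.

In both cases, this last unitarity relation also gives ${\rm Im}\,f_->0$, where $f_\pm=f_{ii}^\pm$.

*The quantity $\Theta_i$ is nonzero for large $R$.* Define $X_{ab}=\sum_j\int d^3r\,\varrho\,\overline{\psi^a_{ji}}\,\psi^b_{ji}$ for $a,b=\pm$. The threshold values of $A,\tau A,B,\tau B$ are $X_{++},X_{--},X_{-+},X_{+-}$. Expanding Eq. (8) to first order in $k_i$ gives the slope $i(f_b-\bar f_a)X_{ab}$ for each. Thus

$$\Theta_i=-\frac{2\,{\rm Im}f_+}{X_{++}}-\frac{2\,{\rm Im}f_-}{X_{--}}+2\,{\rm Im}\,\frac{f_+-\bar f_-}{X_{-+}} .\tag{17}$$

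On the physical sheet $\tilde G_j(r)=O(1/r)$, so $X_{++}\to1$ as $R\to\infty$. A flip adds $-2\gamma_j\sinh(\kappa_jr)/r$ to $\tilde G_j$. Since $t_j\neq0$ for some flipped channel, $X_{--}\to\infty$.

In $X_{-+}$ the growing term multiplies the physical $\tilde G_j$. We use the Gaussian integral [14]

$$\int d^3r\,\varrho\,j_0(qr)j_0(kr)=\frac{e^{-(q-k)^2R^2}-e^{-(q+k)^2R^2}}{4qkR^2}.$$

It shows that this contribution is proportional to

$$\frac1{R^2}\int_{-q^{\max}}^{q^{\max}}dq\,\frac{q\,\xi(q)}{q^2+\kappa_j^2}\,e^{-(q-i\kappa_j)^2R^2},$$

where the kinematic factor $\xi$ is even and analytic for $|{\rm Im}\,q|<m_K$. Note that $\kappa_j<m_K<q^{\max}$.

Move the contour to ${\rm Im}\,q=\kappa_j-1/R$. The vertical pieces are exponentially small. On the horizontal piece the integrand is bounded by a constant times $R\,e^{-({\rm Re}\,q)^2R^2}$. The contribution is therefore $O(R^{-2})$, and $X_{-+}\to1$. Hence

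$$\lim_{R\to\infty}\Theta_i=2\,{\rm Im}\,f_->0 .$$

The product $\Theta_iX_{++}X_{--}|X_{-+}|^2$ and each $X_{ab}$ are analytic in $R>0$ and nonzero for large $R$. Their zeros are isolated, which proves Result 4.

We have not evaluated Eq. (17) at the particular value $R=1$ fm. The same analyticity shows that nondegeneracy is generic in any connected analytic family of kernels and Gaussian sources that contains the reference model, including families in which $\pi N$ couplings are switched on.

The table summarizes Results 2(b,c) and 3. The source is unknown in both columns.

| Quantity | Any real amplitude; $K^+\Lambda$ and $K^+\Sigma^0$ data | Eq. (1) with any rational $V$; $K^+\Lambda$ data only |
|---|---|---|
| Poles and their sheets | determined | determined |
| Inelasticities and inelastic cross sections | determined | determined |
| ${\rm Im}\,a_j$ | determined | determined |
| ${\rm Re}\,a_j$ and effective ranges | not determined | determined |
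| Couplings $g_j$ | not determined | determined up to signs |

The negative entries follow from Eq. (14), under which

$$a_j\to a_j+\alpha_j(E_j),\qquad g_j\to\pm e^{-ik_j\alpha_j}g_j,\tag{18}$$

with the last factor evaluated at the pole. They persist when all four correlation functions are known exactly.

Equation (13) also fixes invariant phases, such as that of $S_{12}S_{23}S_{31}/(S_1S_2S_3)$. By contrast, reaction intensities at a single energy can leave a four-channel unitary matrix ambiguous [15].

### B. Stability

Analytic continuation amplifies errors, so a stability statement needs prior bounds. Consider the models in which $P,N,W_i,b_i$ are holomorphic and bounded by a constant $L$ in $\Omega$, with $|D|\geq1/L$ at $O$ and $\tau O$. Fix one of them with nondegenerate $C_i$.

**Result 5.** *There are constants $c,\beta>0$ such that the following holds for small $\varepsilon$. Let any model of the class reproduce the data for $C_i$ within $\varepsilon$. Then $|b_i'-b_i|\leq c\,\varepsilon^\beta$ on a given compact subset of $\Omega$. If $S_i$ has a pole at a given point $Q$ and none at $\tau Q$, then $S_i'$ has a pole whose complex energy is within $c\,\varepsilon^\beta$ of that of $Q$.*

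Call a quantity *small* if it is bounded by a constant times a positive power of $\varepsilon$, uniformly in the class. We use the two-constants theorem [16]: if $h$ is holomorphic, $|h|\leq1$, and $|h|\leq\varepsilon$ on an arc, then $|h|\leq\varepsilon^{\omega}$, where $\omega>0$ is the harmonic measure of the arc. A bounded holomorphic function that is small on an arc is thus small on compact sets.

Multiply $A-A'$ and $B-B'$ by their four determinant denominators. The products are bounded and holomorphic on $\mathcal R$, and small on the data intervals. By Cauchy's estimates the denominators are bounded below in fixed discs around $O$ and $\tau O$. So $A-A'$ and $B-B'$ are small there. The coefficients of the two cubics then differ by small amounts near $O$, and $p(b_i')$ is small.

Both $b_i$ and $b_i'$ are uniformly $O(k_i^2)$, and $\partial_yp\neq0$ at $(O,0)$. In a smaller fixed disc we therefore have $|p(b_i')|\geq{\rm const}\,|b_i'-b_i|$. So $b_i'-b_i$ is small there, and hence on compact sets.

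Next write $\tau S_i/S_i=Z/Y$, with $Z=D\,(\tau_i\tau D)$ and $Y=(\tau_iD)(\tau D)$. By Eq. (11), $Z'Y-ZY'$ is small near $O$, and hence near $Q$.

The functions $Y'$ form a normal family with $|Y'(O)|\geq L^{-2}$. In a fixed disc around $Q$, each is therefore a monic polynomial of degree at most some $\nu$ times a function uniformly bounded below. For small $\rho$, some circle around $Q$ with radius between $\rho$ and $2\rho$ then has $|Y'|\geq{\rm const}\,\rho^\nu$. On it also $|Z|\geq{\rm const}\,\rho^{n}$, where $n$ is the order of $Z$ at $Q$.

Choosing $\rho$ as a suitable power of $\varepsilon$ gives $|Z'Y-ZY'|<|ZY'|$ on that circle. Since $Z/Y$ vanishes at $Q$, Rouché's theorem gives a zero $Q'$ of $\tau S_i'/S_i'$ inside. Then $S_i'$ has a pole at $Q'$ or at $\tau_i\tau Q'$. These points have the same energy, which proves Result 5.

### C. Comparison with experiment

In our sign convention, the single-channel ALICE analysis gives $a_{K^+\Lambda}\simeq(0.61-0.23\,i)$ fm [4]. Reference [2] finds $(0.30-0.22\,i)$ fm with a similar correlation function. The imaginary parts agree, while the real parts differ by a factor of two.

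By Eq. (18), the real part is precisely the one that the data leave free unless a source or a form of the amplitude is assumed. This does not identify the cause of that particular disagreement. It does show that a value of ${\rm Re}\,a_{K^+\Lambda}$ always rests on such an assumption.

Our results suggest fitting Eq. (7) with $W_i$ and $b_i$ as nuisance functions, which enter linearly. Feed-down must first be removed, and the threshold cusps must be resolved. The present $K^+\Lambda$ data show no clear cusp [5], and for $K^+\Sigma^0$ the lower interval covers only $k_3\lesssim21$ MeV. We have not computed the constants in Result 5, and do not claim an error in MeV below that of Ref. [2].

## IV. CONCLUSIONS

Reference [2] gave numerical evidence that four correlation functions determine a nine-parameter model of the $N^*(1535)$ and its source. We have proved that a single nondegenerate one, that of $K^+\Lambda$, determines the chiral unitary amplitude for any connected rational kernel. No source shape, production weights or isospin symmetry need be assumed, and the $\pi N$ channels may be included.

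With no model for the interaction beyond four-channel unitarity and analyticity, the $K^+\Lambda$ and $K^+\Sigma^0$ functions determine the $S$ matrix up to channel phases, and this ambiguity cannot be reduced. This answers the objection of Ref. [6] for the present system within the stated assumptions. Poles, inelasticities and inelastic cross sections remain determined without a universal source. Real parts of scattering lengths and the couplings used to discuss compositeness require additional input.
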